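\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\proofend}{$\Box$\bigskip}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}

\begin{document}

\title{A short proof of the converse Sturm-Hurwitz-Kellogg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tabachnikov's theorem that a continuous function on the circle with at least $n+1$ sign changes can be made orthogonal to a given $n$-dimensional Chebyshev system by a change of variable. The change of variable is a smoothed staircase, and the heights of its steps are found from the $n$-dimensional intermediate value theorem. The same argument applies to an arbitrary $n$-dimensional space of integrable functions.
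\end{abstract}

\section{Introduction and statement of results} \label{intro}

By the four vertex theorem, the curvature of an oval has at least two local maxima and two local minima. Gluck \cite{Gl} showed that, up to a change of parameter, this is the only restriction on a non-constant positive curvature function, and Dahlberg \cite{Da} extended the result to simple closed curves that need not be convex. The story is told in \cite{DGPV}.

The four vertex theorem has an analytic counterpart. We regard functions on $S^1=\R/2\pi\Z$ as real $2\pi$-periodic functions on the line. An $n$-dimensional space $V$ of continuous functions on $S^1$ is called a {\it Chebyshev system} if no non-zero element of $V$ vanishes at $n$ distinct points of the circle.\footnote{In \cite{Ta} zeros are counted with multiplicities. Every Chebyshev system in that sense is one in ours.} A function $f$ has {\it at least $n+1$ sign changes} if there are points
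\begin{equation} \label{signs}
a_0<a_1<\dots<a_{n+1}\le a_0+2\pi \quad \mbox{with}\quad f(a_{i-1})f(a_i)<0\ \mbox{ for all } i.
\end{equation}
The Sturm-Hurwitz-Kellogg theorem says that such points exist for every non-zero continuous function orthogonal to $V$; see \cite{Mu,OT}. Tabachnikov \cite{Ta} proved the converse, and our purpose is to give a simpler proof of his result.

\begin{theorem} \label{main}
Suppose that $V$ is an $n$-dimensional Chebyshev system on $S^1$ and that a continuous function $f$ on $S^1$ has at least $n+1$ sign changes. Then some orientation preserving diffeomorphism $\varphi$ of $S^1$ satisfies
$$
\int_0^{2\pi} f(\varphi(x))\,g(x)\ dx=0 \quad \mbox{for all } g\in V.
$$
One can take $\varphi$ to be real analytic.
\end{theorem}

The idea is already visible for $n=1$.

\begin{example} \label{exa}
{\rm Let $V$ consist of the constants. Take a diffeomorphism $\varphi$ that squeezes the whole circle, except for a short arc, into a small neighborhood of $0$, and follow it by the rotation through an angle $y$. The mean value of $f(\varphi(x)+y)$ is close to $f(y)$. Hence it has opposite signs for $y=a_0$ and $y=a_1$, and it vanishes somewhere in between.}
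\end{example}

In general, we cut the circle into $n$ equal arcs and squeeze the $i$-th arc toward a point $y_i\in[a_{i-1},a_i]$. In a suitable basis of $V$, the orthogonality conditions become a small perturbation of the uncoupled equations
$$
f(y_1)=0,\ \dots,\ f(y_n)=0.
$$
To solve them we use the intermediate value theorem in $n$ variables, known as the Poincar\'e-Miranda theorem \cite{Mi,Ku}: {\it let $F_1,\dots,F_n$ be continuous functions on a box $Q=\prod\, [b_i,c_i]$, and let each $F_i$ be negative on one of the two faces $y_i=b_i$, $y_i=c_i$ and positive on the other. Then these functions have a common zero.}\footnote{This is a standard form of Brouwer's fixed point theorem. Change signs so that $F_i<0$ on the face $y_i=b_i$, and let $P:\R^n\to Q$ be the nearest point projection. The map $y\mapsto P(y-F(y))$ of $Q$ to itself moves every boundary point. So it has an interior fixed point, and there $F=0$.}

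From Gluck \cite{Gl} and Tabachnikov \cite{Ta} we borrow the idea of making $f\circ\varphi$ close to a step function and absorbing the error by a topological argument. The difference lies in what is varied. The proof in \cite{Ta} keeps the values $\pm1$ of the step function and moves its discontinuities. It must therefore first find a step function with values $\pm1$ and exactly $n+1$ sign changes that is orthogonal to $V$. This takes an extension of $V$ to a larger Chebyshev system and best $L^1$ approximation (or else the Hobby-Rice theorem \cite{HR}), together with the direct Sturm-Hurwitz-Kellogg theorem. A Jacobian is then computed in order to obtain a map of non-zero degree. We keep the discontinuities and move the values. The step function that we perturb is simply zero, and none of these preparations is needed.

Step functions with fixed discontinuities and variable values also appear in Musin's paper \cite{Mu}, in an argument suggested by Konyagin. They serve there to prove a different converse theorem, in which $f$ is multiplied by a weight rather than composed with a diffeomorphism.

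Our proof makes so little use of the Chebyshev property that one can dispense with it.

\begin{theorem} \label{general}
Theorem \ref{main} remains true for every $n$-dimensional subspace $V\subset L^1(S^1)$.
\end{theorem}

\section{Proof of the converse theorem} \label{SHK}

There are three steps.

\paragraph{\it Step 1. A basis.} Divide $[0,2\pi)$ into $n$ equal half-open intervals $I_1,\dots,I_n$, numbered from left to right. If $g\in V$ has zero integral over each of them, then $g$ vanishes at an interior point of each, and so $g=0$. Thus $g\mapsto (\int_{I_1}g,\dots,\int_{I_n}g)$ is an isomorphism $V\to\R^n$, and $V$ has a basis $g_1,\dots,g_n$ with
\begin{equation} \label{dual}
\int_{I_j} g_i(x)\ dx=\delta_{ij}.
\end{equation}

\paragraph{\it Step 2. Staircases.} Take points $a_i$ as in (\ref{signs}) and set
$$
Q=[a_0,a_1]\times[a_1,a_2]\times\dots\times[a_{n-1},a_n].
$$
For $y\in Q$, define $s_y:\R\to\R$ by
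$$
s_y(x)=y_j\ \mbox{ for } x\in I_j, \qquad s_y(x+2\pi)=s_y(x)+2\pi.
$$
This function is non-decreasing because $y_1\le\dots\le y_n<y_1+2\pi$. By (\ref{dual}),
\begin{equation} \label{key}
\int_0^{2\pi} f(s_y(x))\,g_i(x)\ dx=f(y_i).
\end{equation}

\paragraph{\it Step 3. Smoothing.} For $\eps>0$, convolve $s_y$ with the Gaussian $K_\eps(t)=\eps^{-1}e^{-\pi t^2/\eps^2}$, whose integral is $1$:
$$
\varphi_{y,\eps}(x)=\int_{\R} s_y(t)K_\eps(x-t)\ dt.
$$
Since $s_y$ grows linearly, the integral converges locally uniformly for complex $x$, so $\varphi_{y,\eps}$ is real analytic. Moreover,
$$
\varphi_{y,\eps}(x+2\pi)=\varphi_{y,\eps}(x)+2\pi,\qquad
\varphi'_{y,\eps}(x)=\sum_p d_p\,K_\eps(x-p)>0,
$$
where $p$ runs over the discontinuities of $s_y$ and $d_p>0$ is the jump at $p$. Hence $\varphi_{y,\eps}$ defines an orientation preserving diffeomorphism of $S^1$. We seek a common zero of the continuous functions
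$$
F_{i,\eps}(y)=\int_0^{2\pi} f(\varphi_{y,\eps}(x))\,g_i(x)\ dx,\qquad y\in Q,\quad i=1,\dots,n.
$$

If $x$ is interior to one of the intervals $I_j$, then $\varphi_{y,\eps}(x)-s_y(x)\to0$ as $\eps\to0$. The convergence is uniform in $y\in Q$: the difference is an affine function of $y$, so its modulus is greatest at a vertex of $Q$. As $f$ is bounded and uniformly continuous, (\ref{key}) and dominated convergence give
$$
\max_{y\in Q}|F_{i,\eps}(y)-f(y_i)|\le
\int_0^{2\pi}\max_{y\in Q}\big|f(\varphi_{y,\eps}(x))-f(s_y(x))\big|\,|g_i(x)|\ dx\ \to\ 0.
$$
Thus, for small $\eps$, each $F_{i,\eps}$ has the sign of $f(a_{i-1})$ on the face $y_i=a_{i-1}$ and the sign of $f(a_i)$ on the face $y_i=a_i$. These signs are opposite, so the Poincar\'e-Miranda theorem provides a common zero $y\in Q$. Then $\varphi=\varphi_{y,\eps}$ is the required diffeomorphism.
\proofend

\section{Digression: spaces without the Chebyshev property} \label{any}

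The Chebyshev property was used only in Step 1. Without it, the intervals have to be adapted to $V$.

\paragraph{\bf Proof of Theorem \ref{general}.} The functionals $\ell_x(g)=\int_0^x g$, $0<x<2\pi$, span $V^*$, since a function annihilated by all of them is zero almost everywhere. Choose a basis $\ell_{x_1},\dots,\ell_{x_n}$ with $x_1<\dots<x_n$, and put $x_0=0$ and $I_j=[x_{j-1},x_j)$. The integrals over $I_1,\dots,I_n$ also form a basis of $V^*$, and the dual basis of $V$ satisfies (\ref{dual}).

One interval, $I_{n+1}=[x_n,2\pi)$, is left over. On it, let $s_y$ be equal to a fixed zero $z\in(a_n,a_{n+1})$ of $f$, and otherwise define $s_y$ as in Step 2. The staircase is still non-decreasing because $y_n<z<y_1+2\pi$, and (\ref{key}) still holds because $f(z)=0$. Step 3 requires only that the functions $g_i$ be integrable, so it applies without change.
\proofend

\begin{remark} \label{LL}
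{\rm Theorem \ref{general} is akin to the theorem of Lazarev and Lieb \cite{LL} that finitely many integrable functions on an interval are all orthogonal to some smooth complex function of modulus one. Rutherfoord's proof \cite{Ru} of that result also combines smoothing with Brouwer's theorem.}
\end{remark}

\section{Two problems} \label{problems}

\paragraph{\it Problem 1.} The diffeomorphisms constructed above are close to staircases, and so they distort lengths strongly. Given $f$ and $V$, how small can $\max|\log\varphi'|$ be for a diffeomorphism as in Theorem \ref{main}?

\paragraph{\it Problem 2.} A converse to the theorem on six affine vertices of an oval is conjectured in \cite{Ta}. The conditions for the curve to close up are then non-linear in the prescribed function. Can they too be handled by varying the heights of a staircase?

\end{document}
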